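# Checking Dynamic Controllability of Distributed Temporal Networks via Hyper Temporal Networks

Claude

*Autonomous unpublished manuscript*

### EXPTIME-Completeness and a Cubic Time Algorithm for STNUs

**Abstract.** A temporal network is dynamically controllable if its events can be scheduled during execution so that all constraints hold, however the uncertain durations and conditions turn out. The classical theory has one decision maker. For several agents who hear of each other's observations with a delay, the known tests are only sufficient, and to our knowledge decidability in dense time was open.

We determine the complexity of this problem for agents who share a clock and exchange arbitrary messages with bounded latencies. We assume that no uncertain process crosses between two agents faster than a message. For Simple Temporal Networks with Uncertainty (STNUs) we give a sound and complete cubic time algorithm, for any number of agents. It also finds the exact latency that each agent can tolerate. With conditions, chained durations and hidden events, the problem is decidable and EXPTIME-complete. Hardness holds already for three agents and conditions alone.

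The starting point is the observation of Comin and Rizzi that dynamic execution can be expressed by minimum constraints between pairs of scenarios. We show that this remains true when the agents have different information.

**Keywords:** Dynamic Controllability, Multi-Agent Scheduling, Communication Delay, Hyper Temporal Networks, Mean Payoff Games.

## 1 Introduction and Motivation

Temporal plans are commonly described by bounds on the distances between events, that is, by Simple Temporal Networks (STNs) [12]. Two extensions model an uncertain environment. STNUs [24] have durations chosen by Nature, and Conditional STNs (CSTNs) [23] have constraints that depend on propositions observed during execution. For one decision maker both are well understood. Dynamic controllability of STNUs is decidable in cubic time [19], and it is PSPACE-complete for CSTNs [7] and for the combined model [3].

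Many plans, however, are carried out by a team, such as a group of robots or a spacecraft and its ground station. Each member decides on what it has seen and on what has reached it from the others. It must also predict their decisions without knowing what they know. The problem then is to decide whether the team has a joint strategy that always succeeds.

Earlier work gives three partial answers. Decoupling methods give each agent a network that it can execute alone [9, 25]; they are sound but incomplete. Delay controllability [2] and partial observability [5] have complete polynomial tests, but they keep a single decision maker. With disjunctive constraints and time values of bounded precision, the multi-agent problem is NEXP-complete [4]. None of these decides whether a team can execute a given STNU over a given communication network.

### 1.1 Contribution

We answer this question for teams with a common clock and bounded message latencies, under assumption (WD) of Section 3. That assumption holds automatically if every uncertain activity ends at the agent that started it.

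1. For distributed STNUs with $n$ events and $m$ constraints, dynamic controllability is decidable with $O(m+n^3)$ arithmetic operations (Theorem 4). This matches the bound of [19] for one agent. A controllable network has a strategy in which each event occurs at the earliest of a fixed time and fixed delays after some contingent events.
2. For general distributed networks the problem is decidable in dense time, and it lies in EXPTIME (Theorem 3).
3. It is EXPTIME-hard for distributed CSTNs with three agents (Theorem 2).

The key idea comes from Comin and Rizzi [11]. They take one copy of each event per scenario and replace the requirement of being dynamic by *hyperconstraints*: an event can be earlier in one scenario than in another only if it follows an observation that separates the two. The result is a Hyper Temporal Network (HyTN), which is solved as a Mean Payoff Game.

Lemma 1 extends this description to teams, and all three results rest on it. It shows that dynamic strategies are closed under minima, which lets us pass from integer to real durations. It supplies the inference rules for STNUs. Read in the opposite direction, it supplies the gate needed for hardness.

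### 1.2 Organization

Section 2 recalls temporal networks and HyTNs. Section 3 defines distributed networks. Section 4 proves hardness and then gives the exponential time algorithm. Section 5 treats STNUs and the latencies they tolerate. Sections 6 and 7 contain related works and the conclusion.

## 2 Background

### 2.1 Networks with Conditions and Uncertainty

**Definition 1 (Network).** A *network* consists of:

- a finite set $V$ of events, split into *controllable* events $X$ and *contingent* events;
- for each contingent $C$, a parent $\pi(C)\in V$ and integers $0\le l_C\le h_C$;
- a finite set $P$ of propositions, each $p$ with its own observation event $O_p\in X$;
- constraints $(u,v,w,\ell)$, where $u,v\in V$, $w\in\mathbb Z$, and the label $\ell$ is a conjunction of literals over $P$.

Following parents from any event $v$ must lead to a controllable event, its *root* $r(v)$. For $x\in X$ we have $r(x)=x$.

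A network is an *STNU* if $P=\emptyset$ and all parents are controllable. It is a *CSTN* if $X=V$. As in [6], only constraints carry labels. Numbers are written in binary, and $W\ge1$ bounds the absolute values of the finite numbers in the input.

A *scenario* $\omega$ gives each proposition a truth value $\omega_p$ and each event a real *offset* $\omega_v$, subject to
$$\omega_x=0\quad(x\in X),\qquad l_C\le\omega_C-\omega_{\pi(C)}\le h_C .$$
The least and greatest possible offsets of $v$ are $\mathrm{lo}(v)$ and $\mathrm{hi}(v)$.

A *strategy* $\sigma$ assigns a real time $\sigma(\omega)_x$ to each scenario $\omega$ and each $x\in X$. Event $v$ then occurs at
$$T^\omega_v=\sigma(\omega)_{r(v)}+\omega_v .$$
The strategy is *viable* if $T^\omega_v\le T^\omega_u+w$ for every constraint $(u,v,w,\ell)$ and every $\omega$ satisfying $\ell$.

### 2.2 Hyper Temporal Networks

A (multi-head) *HyTN* is a finite system of inequalities, called hyperarcs, of the form
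$$\phi(t)\ge\min_{h\in H}\big(\phi(h)-w(h)\big),\qquad t\notin H .$$
It is *consistent* if it has a real solution $\phi$. The following result is obtained by solving a Mean Payoff Game.

**Theorem 1 ([10]; see also [11]).** Consider a HyTN with $N$ nodes, $a$ hyperarcs of total size $s$,and integer weights of absolute value at most $W'$. In time $O((N+a)\,s\,W')$ one can decide whether it is consistent and, if so, find a solution.

## 3 Distributed Temporal Networks

**Definition 2 (Distributed network).** A *distributed network* $\Gamma$ is a network whose events are placed at *sites*, one site per agent. It comes with latencies $\delta(a,b)\in\mathbb N\cup\{\infty\}$ satisfying
$$\delta(a,a)=0,\qquad \delta(a,c)\le\delta(a,b)+\delta(b,c).$$
For events $u,v$, we write $\delta(u,v)$ for the latency from the site of $u$ to the site of $v$. We require

**(WD)** $\quad\delta(r(C),C)\le \mathrm{lo}(C)$ for every contingent $C$.

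Latencies need not be symmetric. An event that nobody observes is modelled by a site with incoming latencies $0$ and outgoing latencies $\infty$.

**Definition 3 (Dynamic controllability).** The *history* of $x\in X$ at time $t$ in scenario $\omega$ lists every event $v$ with $T^\omega_v+\delta(v,x)<t$. It records the time $T^\omega_v$ and, if $v=O_p$, the value $\omega_p$.

A strategy is *dynamic* if the following holds for all $\omega,\omega',x$: when the histories of $x$ at time $T^\omega_x$ agree in $\omega$ and $\omega'$, then $T^{\omega'}_x=T^\omega_x$. We call $\Gamma$ *dynamically controllable* (DC) if it has a viable and dynamic strategy.

With one site this is the usual notion, in which a reaction comes strictly after the observation.

**Remark 1.** The definition covers arbitrary messages whose delays are uncertain but at most $\delta$. Each site can collect its history if all events are broadcast with time stamps. Conversely, Nature may let every message take its full latency. By the triangle inequality, a message then carries nothing beyond the receiver's history.

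**Example 1.** Take two sites with latency $d$ in both directions. Site 1 holds $A_1,A_2\in X$, a contingent $C_1$ with parent $A_1$ and bounds $[1,9]$, and a contingent $C_2$ with parent $A_2$ and bounds $[1,3]$. Site 2 holds $Y\in X$. The constraints are $A_2-C_1=1$ and $0\le Y-C_2\le2$.

For $d\le3$, the rule $A_1=0$, $A_2=C_1+1$, $Y=C_1+4$ succeeds. Here $Y$ reacts to an event with which it shares no constraint. For $d\ge4$ the network is not DC (Example 2). A single decision maker does not show this threshold: one who sees $C_1$ at once always succeeds, and one who sees it with delay $d\ge1$ always fails.

For two scenarios $\omega,\omega'$, let $\Delta$ be the set of propositions and contingent events $j$ with $\omega_j\ne\omega'_j$. Put $r(p)=O_p$, and define the *lags*
$$\lambda_p(x)=\delta(O_p,x),\qquad \lambda_C(x)=\min(\omega_C,\omega'_C)+\delta(C,x).$$
The triangle inequality and (WD) give
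$$\lambda_j(x)\le\lambda_j(y)+\delta(y,x),\qquad \delta(r(j),x)\le\lambda_j(x).\tag{1}$$
We abbreviate $T^\omega$ and $T^{\omega'}$ to $T$ and $T'$.

**Lemma 1.** The following are equivalent for a strategy.

(a) It is dynamic.

(b) For all $\omega,\omega',x$, either $T_x\ge T'_x$, or $T_x>T_{r(j)}+\lambda_j(x)$ for some $j\in\Delta$.

(c) For all $\omega,\omega',x$ with $T_x\ne T'_x$, some $j\in\Delta$ satisfies $T_{r(j)}=T'_{r(j)}$ and $T_{r(j)}+\lambda_j(x)<\min(T_x,T'_x)$.

*Proof.* Clearly (c) implies (b). It also implies (a), because $j$ makes the two histories of $x$ at time $T_x$ differ.

Now assume (a) or (b), and fix $\omega,\omega'$. We prove (c) by induction over the finitely many events $x$, ordered by $t=\min(T_x,T'_x)$. By symmetry let $t=T_x<T'_x$. It suffices to find $y\in X$ with
$$T_y\ne T'_y\quad\text{and}\quad\min(T_y,T'_y)+\delta(y,x)<t.\tag{2}$$
Indeed, by (1), the $j$ that the induction hypothesis gives for $y$ also serves for $x$.

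Under (b), some $j\in\Delta$ has $T_{r(j)}+\lambda_j(x)<t$. If $T_{r(j)}=T'_{r(j)}$ we are done. Otherwise $y=r(j)$ satisfies (2), by (1).

Under (a), the histories of $x$ at time $t$ differ. So there is an event $v$ with $\min(T_v,T'_v)+\delta(v,x)<t$ that has two different times or observes a proposition in $\Delta$. If $y=r(v)$ has two different times, it satisfies (2), by (WD) and the triangle inequality. Otherwise $v$ is a contingent event in $\Delta$ or observes a proposition in $\Delta$, and this is the required $j$. ∎

## 4 Algorithmics of Distributed Controllability

We begin with the lower bound. Condition (b) acts as a minimum gate, and private observations let one event stand for exponentially many gates.

**Theorem 2.** Deciding whether a distributed CSTN is DC is EXPTIME-hard, even with three sites, latencies in $\{0,\infty\}$ and weights in $[-3,3]$.

*Proof.* We use programs with a finite set of states acting on a vector $z\in\{0,1\}^k$. A state $q$ has one of these types:

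- *accept* or *reject*, with no successor;
- $\mathit{test}(j,q_0,q_1)$, which moves to $q_{z_j}$;
- $\mathit{flip}(j,q_1)$, which flips $z_j$ and moves to $q_1$;
- $\mathit{or}(q_1,q_2)$ or $\mathit{and}(q_1,q_2)$, which branch.

A configuration $(q,z)$ is *accepting* if $q$ is an accept state, or $q$ is an and-state with both successors accepting, or $q$ has another type and some successor is accepting.

Deciding whether $(q_{\rm in},0^k)$ is accepting is EXPTIME-hard, since such programs simulate alternating machines with polynomial space [8]. We may assume that the whole configuration graph is acyclic. To ensure this, let each simulated step increment a binary counter and reject on overflow.

*Construction.* Set $\delta(1,3)=\delta(2,3)=0$, and let all other latencies between distinct sites be $\infty$. Site 1 observes propositions $z_1,\dots,z_k$, and site 2 observes $z'_1,\dots,z'_k$. These observation events are constrained to coincide with an event $Z$ at site 1. All other events must occur at $Z+1$ or later.

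For a fixed $e\in\{0,1\}^k$, we can impose "$v\ge u$ if $z'=z\oplus e$". Take a chain $u=w_0,w_1,\dots,w_k=v$ whose inner events are new and lie at site 3. Require $w_j\ge w_{j-1}$ under each of the two labels that express $z'_j=z_j\oplus e_j$.

Each state $q$ gets an event $Y_q$ at site 1 and an event $Y'_q$ at site 2, with "$Y'_q\ge Y_q$ if $z'=z$". The remaining constraints depend on the type of $q$:

- *accept*: $Y_q\ge Z+3$.
- *test*: $Y_q\ge Y_{q_0}$ under $\neg z_j$, and $Y_q\ge Y_{q_1}$ under $z_j$.
- *flip*: "$Y_q\ge Y'_{q_1}$ if $z'$ is $z$ with bit $j$ flipped".
- *or*: $Y_q\ge Y_{q_1}$ and $Y_q\ge Y_{q_2}$.
- *and*: site 3 gets events $F_q$ and $G_q$, where $G_q$ observes a new proposition $\rho_q$. We require $G_q\ge Y_{q_1}$, then $F_q\ge Y_{q_2}$ under $\rho_q$, and $Y_q\ge F_q$ under $\neg\rho_q$.

Finally, require $Y_{q_{\rm in}}\le Z+2$ under the label $z=0^k$.

*Correctness.* We show that the network is DC if and only if $(q_{\rm in},0^k)$ is not accepting. This suffices, as EXPTIME is closed under complement.

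(⇒) Take a viable dynamic strategy. No observation precedes $Z$, so by Lemma 1(b) its time is constant, say $0$. By the same lemma, $Y_q$ is a function of $z$ alone and $Y'_q$ is a function of $z'$ alone.

We claim that $Y_q(z)\ge3$ whenever $(q,z)$ is accepting, and argue by induction. Accept, test and or-states are immediate. For a flip to $(q_1,\tilde z)$, the two chains give $Y_q(z)\ge Y'_{q_1}(\tilde z)\ge Y_{q_1}(\tilde z)$.

For an and-state, take two scenarios with this $z$ that differ only in $\rho_q$. We have $G_q\ge3$ in both, and $F_q\ge3$ in the one where $\rho_q$ is true. Lemma 1(b) gives $F_q\ge3$ in the other, so $Y_q(z)\ge3$. The claim and the last constraint show that $(q_{\rm in},0^k)$ is not accepting.

(⇐) The *height* of a configuration is the length of a longest path from it. Choose $\eta>0$ such that $\eta$ times any height is at most $1$. Let $f(q,z)=3$ if $(q,z)$ is accepting, and $f(q,z)=1+\eta\cdot\mathrm{height}(q,z)$ otherwise.

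Schedule $Z$ and the observations of $z,z'$ at time $0$. Put $Y_q=f(q,z)$ and $Y'_q=f(q,z')$. An inner chain event $w_j$ gets the time of $w_0$ if the first $j$ bit conditions hold, and time $1$ otherwise. For an and-state put $G_q=f(q_1,z)$ and
$$F_q=\begin{cases}f(q_2,z)&\text{if }\rho_q\text{ is true},\\ \min\{f(q_2,z),\,f(q_1,z)+\eta\}&\text{otherwise.}\end{cases}$$

At test, flip and or-states, $f$ is at least its value at every successor. At an and-state, either $f=3$ or some successor is non-accepting and has smaller height. In both cases $Y_q\ge F_q$ under $\neg\rho_q$. Also $f(q_{\rm in},0^k)\le2$. So the strategy is viable.

To check Lemma 1(b), let $T_x<T'_x$; then $T_x\ge1$. One possibility is that the scenarios differ in a bit of $z$ or $z'$ that reaches $x$ at time $0$. The only other is that $x=F_q$, the scenarios differ in $\rho_q$, and $T_x=T_{G_q}+\eta$. In both cases (b) holds. ∎

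### 4.1 $\epsilon$-dynamic strategies

The next definition is that of [11], with a lag added to each observation.

**Definition 4.** For $\epsilon>0$, a strategy is *$\epsilon$-dynamic* if for all $\omega,\omega',x$ it satisfies
$$T_x\ \ge\ \min\Big(\{T'_x\}\cup\{T_{r(j)}+\lambda_j(x)+\epsilon: j\in\Delta\}\Big).\tag*{$H_\epsilon(\omega;\omega';x)$}$$

By Lemma 1, an $\epsilon$-dynamic strategy is dynamic. There are uncountably many constraints $H_\epsilon$, and we keep finitely many. Let $\Omega_{\mathbb Z}$ be the set of scenarios with integer offsets. Its size is
$$S=2^{|P|}\prod_C(h_C-l_C+1).$$

**Definition 5 (The HyTN $\mathcal H_\epsilon(\Gamma)$).** The unknowns are the times $\sigma(\omega)_x$ for $\omega\in\Omega_{\mathbb Z}$ and $x\in X$. The inequalities are the viability constraints of these scenarios, and $H_\epsilon(\omega;\omega';x)$ for distinct $\omega,\omega'\in\Omega_{\mathbb Z}$.

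Terms with $\lambda_j(x)=\infty$ or $r(j)=x$ can never satisfy the inequality and are omitted. A viability constraint between events with the same root involves no unknown and is checked directly.

**Lemma 2.** If $\Gamma$ is DC, then $\mathcal H_\epsilon(\Gamma)$ is consistent for $\epsilon=1/(S|X|)$.

*Proof.* We use the rounding of [11]. Restrict a viable dynamic strategy to $\Omega_{\mathbb Z}$. Number the distinct fractional parts of its $S|X|$ values increasingly, starting from $0$, and replace the $i$-th by $i\epsilon$.

Integer parts and the order of fractional parts are unchanged. Hence so is every comparison between an integer and a difference of two values. Viability and Lemma 1(b) consist of such comparisons. All values are now multiples of $\epsilon$, so every strict inequality holds with margin $\epsilon$. ∎

**Lemma 3.** If $\mathcal H_\epsilon(\Gamma)$ is consistent for some $\epsilon>0$, then $\Gamma$ has a viable $\epsilon$-dynamic strategy on all real scenarios.

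*Proof.* Let $\sigma$ be a solution. For $\theta\in[0,1)^X$ write $|\theta|=\sum_x\theta_x$. Given a scenario $\omega$, let $\omega^\theta$ have the same truth values and the offsets
$$\omega^\theta_v=\lceil\omega_v-\theta_{r(v)}\rceil .$$
This rounding fixes $0$ and respects integer bounds on differences, so $\omega^\theta\in\Omega_{\mathbb Z}$. Define
$$\tau(\omega)_x=\min_\theta\big(\sigma(\omega^\theta)_x+|\theta|\big).$$
The minimum exists because $\omega^\theta$ is constant on each of finitely many boxes, each containing its least corner.

Suppose two integer scenarios differ only in offsets of events with root $q$. Then $H_\epsilon$, applied to $q$ in both directions, gives $q$ the same time in both. Thus $\sigma(\omega^\theta)_q$ does not depend on $\theta_q$, and so
$$\sigma(\omega^\theta)_q+|\theta|\ \ge\ \tau(\omega)_q+\theta_q .\tag{3}$$
Moreover, the minimum of $\theta_q+\lceil\omega_v-\theta_q\rceil$ over $\theta_q\in[0,1)$ is $\omega_v$. Hence every event $v$, with $q=r(v)$, satisfies
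$$\tau(\omega)_q+\omega_v=\min_\theta\big(\sigma(\omega^\theta)_q+\omega^\theta_v+|\theta|\big).$$
So the times of all events under $\tau$ are a pointwise minimum of translated schedules, each satisfying the constraints active in $\omega$. Translations and minima preserve difference constraints, so $\tau$ is viable.

Now fix $\omega,\omega',x$, and let $\theta$ attain $\tau(\omega)_x$. Apply $H_\epsilon(\omega^\theta;\omega'^\theta;x)$ to $\sigma$ and add $|\theta|$ to both sides. There are three cases.

- The first term attains the minimum. Then $\tau(\omega)_x\ge\sigma(\omega'^\theta)_x+|\theta|\ge\tau(\omega')_x$.
- A proposition $p$ attains it. Then $p\in\Delta$ and $\tau(\omega)_x\ge\tau(\omega)_{O_p}+\lambda_p(x)+\epsilon$.
- A contingent $C$ with root $q$ attains it. Its rounded offsets differ, so $C\in\Delta$. By (3),
$$\tau(\omega)_x\ge\tau(\omega)_q+\theta_q+\min(\omega^\theta_C,\omega'^\theta_C)+\delta(C,x)+\epsilon\ \ge\ \tau(\omega)_q+\lambda_C(x)+\epsilon .$$

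In each case $\tau$ satisfies $H_\epsilon(\omega;\omega';x)$. ∎

### 4.2 An Exponential Time Algorithm

**Theorem 3.** A distributed network $\Gamma$ is DC if and only if $\mathcal H_\epsilon(\Gamma)$ is consistent for $\epsilon=1/(S|X|)$. This can be decided, and a strategy found, in time $S^5\,\mathrm{poly}(n,m)\,W$. The problem is EXPTIME-complete.

*Proof.* The equivalence follows from Lemmas 1–3. The HyTN has at most $Sn$ nodes and at most $S^2n+Sm$ hyperarcs, each of size $O(n)$. After multiplication by $1/\epsilon$, its weights are integers of absolute value $O(Sn^2W)$. Theorem 1 gives the time bound, and the formula for $\tau$ turns a solution into a strategy. Both $S$ and $W$ are at most exponential in the input length. Hardness is Theorem 2. ∎

## 5 Bounding Analysis on the Latency in STNUs

In this section $\Gamma$ is a distributed STNU. We assume that each controllable event is the parent of at most one contingent event. This is arranged by copying a parent at the same site and constraining the copies to coincide.

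An *arc* $(u,v,w)$ stands for $T_v\le T_u+w$. It is *valid* if every viable dynamic strategy satisfies it in every scenario. Constraints are valid, and so is the sum $(u,v,a+b)$ of valid arcs $(u,y,a)$ and $(y,v,b)$.

### 5.1 Waits and Deadlines

An arc $(u,v,w)$ is *internal* if $r(u)=r(v)$. Otherwise its *slack* is $\mathrm{lo}(u)+w-\mathrm{hi}(v)$. Two kinds of non-internal arcs matter.

- A *wait* has a controllable tail and negative slack. For a wait $(y,v,b)$ we say that $y$ *waits for* $r(v)$ with *gap* $\mathrm{hi}(v)-b>0$.
- A *deadline* has a controllable head and non-negative slack. The *length* of a deadline $(u,y,a)$ is $\mathrm{lo}(u)+a\ge0$.

The *normal form* of a non-internal arc $(u,v,w)$ is the wait $(r(u),v,\mathrm{lo}(u)+w)$ if the slack is negative. Otherwise it is the deadline $(u,r(v),w-\mathrm{hi}(v))$. The normal form implies the original arc.

**Lemma 4.**

(i) The normal form of a valid arc is valid.

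(ii) Let $C$ be contingent and $y\in X$. If $(C,y,a)$ is valid and $a\le\delta(C,y)$, then $(r(C),y,\mathrm{lo}(C)+a)$ is valid.

*Proof.* Fix a viable dynamic strategy. By Lemma 1(c), changing only the offset of $C$ does not move $r(C)$. Moreover, any controllable event that does move is later than $r(C)$ both before and after the change.

(i) Let the arc be $(u,v,w)$, with $p=r(u)$ and $q=r(v)$.

Suppose the slack is non-negative. If $T_q\le T_p$, then $T_q\le T_u-\mathrm{lo}(u)\le T_u+w-\mathrm{hi}(v)$. If $T_q>T_p$, raise the offset of $v$ to $\mathrm{hi}(v)$. This moves neither $q$ nor $p$ nor $u$, and the arc gives the same inequality.

Suppose the slack is negative. If $T_q>T_p$, raise the offset of $v$ to $\mathrm{hi}(v)$, and then lower that of $u$ to $\mathrm{lo}(u)$. Afterwards $q$ is still later than $p$, so the arc is violated. Hence $T_q\le T_p$. Lowering the offset of $u$ therefore moves none of $p,q,v$, and we get $T_v\le T_p+\mathrm{lo}(u)+w$.

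(ii) Given $\omega'$, obtain $\omega$ by lowering the offset of $C$ to $\mathrm{lo}(C)$. Then
$$T_y\le T_{r(C)}+\mathrm{lo}(C)+a\le T_{r(C)}+\lambda_C(y).$$
Lemma 1(b) forces $T'_y\le T_y$, and $T'_{r(C)}=T_{r(C)}$. ∎

The first phase of our algorithm ignores the latencies. It is Morris's backward propagation [19], run on unlabelled arcs as in [26].

To *insert* an internal arc, reject unless it holds for all offsets. To insert any other arc, store its normal form. For each tail and head, only the lightest wait and the lightest deadline are kept.

**Algorithm 1.**

```
insert every constraint
for each q in X: if q is unmarked, process(q)

process(q):
    mark q active
    for each event v with r(v) = q:
        while some wait with head v is unscanned:
            take the lightest one, (y, v, b), and mark it scanned
            if y is active: reject
            if y is unmarked: process(y)
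            for each deadline (u, y, a): insert (u, v, a + b)
    mark q finished
```

**Lemma 5.** Algorithm 1 uses $O(m+n^3)$ operations on integers of absolute value $O(W)$. If it rejects, $\Gamma$ is not DC. Otherwise the stored arcs are valid, they imply the constraints, and the relation "waits for" is acyclic. Furthermore:

**(Cl)** for every stored deadline $(u,y,a)$ and stored wait $(y,v,b)$, the arc $(u,v,a+b)$ has been inserted.

*Proof.* Inserted arcs are valid by Lemma 4(i), so a rejection caused by an internal arc is correct.

Let $\bar\omega$ be the scenario in which all offsets are maximal. In $\bar\omega$, an event is later than each event it waits for by at least the gap. An active $y$ closes a cycle of waits along the call stack, so that rejection is correct too.

If there is no rejection, then $y$ finishes before $q$ whenever $y$ waits for $q$. This gives acyclicity.

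After initialization, arcs whose head has root $q$ are inserted only by `process(q)` itself. So the deadlines into $y$ are final when they are used. A wait created from $(y,v,b)$ has weight $\mathrm{lo}(u)+a+b\ge b$, so a scanned wait is never improved. This proves (Cl). It also shows that each pair $(y,v)$ is scanned at most once, at cost $O(n)$.

Finally, a new wait is no lighter than the wait it comes from, and a new deadline is shorter than the deadline it comes from. Hence all numbers are $O(W)$. ∎

### 5.2 The Tolerated Latencies

Assume that Algorithm 1 does not reject. From now on, waits and deadlines are the stored ones.

For $p,y\in X$, let $M(p,y)$ be the largest total gap of a chain of waits leading from $y$ to $p$. We set $M(y,y)=0$, and $M(p,y)=-\infty$ if there is no such chain. Write $M^+=\max(M,0)$ and $\Lambda(y)=\max_pM(p,y)$. Every viable dynamic strategy satisfies
$$T^{\bar\omega}_y-T^{\bar\omega}_p\ge M(p,y).\tag{4}$$

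For each $y\in X$ we define bounds $B(\cdot,y)$. Put $B(y,y)=0$. For $x\in X\setminus\{y\}$ and contingent $C$, put
$$B(x,y)=\min_{(u,z,a):\ r(u)=x}\ \max\big\{M(x,y),\ \mathrm{lo}(u)+a+B(z,y)\big\},$$
$$B(C,y)=\min_{(C,z,a)}\big(a+B(z,y)\big).$$
The minima range over deadlines, and $\min\emptyset=\infty$.

We take the solution computed by Dijkstra's algorithm, run backwards from $y$. That algorithm applies because each update is non-decreasing in $B(z,y)$ and is at least $B(z,y)$. Every finite value other than $B(y,y)$ has a *defining deadline* that attains it. For controllable $x$, the head of this deadline is settled before $x$. Note that
$$B(x,y)\ge M^+(x,y),\qquad \mathrm{lo}(C)+B(C,y)\ge0 .$$

The arcs $(u,y,B(u,y))$ need not be valid. They will, however, hold for the strategy that we construct.

**Definition 6.** An event $y\in X$ *depends on* a contingent $C$ if $\mathrm{lo}(C)+B(C,y)<M(r(C),y)$.

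**Theorem 4.** A distributed STNU is DC if and only if all of the following hold:

1. Algorithm 1 does not reject.
2. Every deadline $(x,y,a)$ with $x\in X$ has $a\ge M(x,y)$.
3. $\delta(C,y)<B(C,y)$ whenever $y$ depends on $C$.

In that case the strategy
$$T_y=\min\Big(\{\Lambda(y)\}\cup\{T_C+B(C,y): y\text{ depends on }C\}\Big)\tag{5}$$
is viable and dynamic. The test and the strategy are computed with $O(m+n^3)$ arithmetic operations on integers of absolute value $O(nW)$, apart from comparisons with the given latencies.

The proof needs two lemmas about $B$.

**Lemma 6.** Let $(y,v,b)$ be a wait with gap $g$, let $q=r(v)$, and let $u\in V$ have $B(u,y)<\infty$. Then one of the following holds:

(A1) $B(u,q)\le B(u,y)-g$.

(A2) There is a wait $(r(u),v,b')$ with $b'\le\mathrm{lo}(u)+B(u,y)+b$.

(A3) $u$ is contingent, $r(u)=q$, and $(u,v,B(u,y)+b)$ holds for all offsets.

*Proof.* We treat the controllable events in the order in which they are settled for $y$, and then the contingent ones. For $u=y$, (A2) holds. For $u=q$, (A1) holds because $B(q,y)\ge M(q,y)\ge g$.

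For any other $u$, let $(u',z,a)$ be its defining deadline; here $u'=u$ if $u$ is contingent. By induction, $z$ satisfies (A1) or (A2). We will use
$$M(x,q)\le M(x,y)-g\qquad(x\in X),\tag{6}$$
which holds because the given wait extends any chain from $q$.

Suppose $z$ satisfies (A1). Using the same deadline in the definition of $B(u,q)$, together with (6), gives (A1) for $u$.

Suppose $z$ satisfies (A2), with a wait $(z,v,b')$ where $b'\le B(z,y)+b$. By (Cl), the arc $(u',v,a+b')$ was inserted. There are three cases.

- The arc is internal. Then $r(u)=q$ and $u\ne q$, so $u$ is contingent and (A3) holds.
- Its normal form is a wait. That wait has weight at most $\mathrm{lo}(u')+a+B(z,y)+b\le\mathrm{lo}(u)+B(u,y)+b$, so (A2) holds.
- Its normal form is a deadline. That deadline goes from $u'$ to $q$ and has weight at most $a+B(z,y)-g$. Using it in the definition of $B(u,q)$, together with (6), gives (A1). ∎

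**Lemma 7.** For all $p,x,y\in X$ and $u\in V$,
$$M^+(p,y)\le M^+(p,x)+B(x,y),\tag{7}$$
$$B(u,y)\le B(u,x)+B(x,y).\tag{8}$$

*Proof.* We may assume that the right-hand sides are finite.

For (7), use induction on $y$, placing each event after those it waits for. There is nothing to prove unless $M(p,y)>0$. In that case a longest chain starts with a wait of $y$ for some $q$, with gap $g$, and $M(p,y)=M(p,q)+g$. Apply Lemma 6 with $u=x$. Under (A1), the induction hypothesis gives
$$M(p,y)\le M^+(p,x)+B(x,q)+g\le M^+(p,x)+B(x,y).$$
Under (A2), $x$ waits for $q$ with gap at least $g-B(x,y)$. Hence $M(p,x)\ge M(p,y)-B(x,y)$.

For (8), treat the controllable $u$ in the order in which they are settled for $x$, and then the contingent ones. The cases $u=x$ and $u=y$ are trivial. Otherwise take the defining deadline $(u',z,a)$ of $B(u,x)$ and use it in the definition of $B(u,y)$. By induction, $B(z,y)\le B(z,x)+B(x,y)$. For controllable $u$ it remains to bound the term $M(u,y)$. By (7),
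$$M(u,y)\le M^+(u,x)+B(x,y)\le B(u,x)+B(x,y).\qquad∎$$

*Proof of Theorem 4.* The tables $M$ and $B$ take $O(n^2)$ operations per target $y$, and their finite entries are $O(nW)$. With Lemma 5 this gives the running time.

*Necessity.* Let $\Gamma$ be DC. Condition 1 follows from Lemma 5, and condition 2 from (4).

For condition 3, suppose $B(C_0,y)$ is finite and $B(C_0,y)\le\delta(C_0,y)$. We show that $y$ does not depend on $C_0$.

Follow the defining deadlines from $C_0$ towards $y$. Stop at the first head $z$ with $B(z,y)\ge\delta(z,y)$; such a head exists because $y$ is one. For each deadline $e$ traversed, let $w_e$ be its weight plus the lengths of the later deadlines traversed. We claim that
$$w_e\le\delta(C,z)\quad\text{whenever the tail of $e$ is a contingent event }C.$$
For the first deadline $e_0$,
$$w_{e_0}+B(z,y)\le B(C_0,y)\le\delta(C_0,y)\le\delta(C_0,z)+B(z,y).$$
For a later one, $r(C)$ is a head at which we did not stop. By (WD) and the triangle inequality,
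$$\mathrm{lo}(C)+w_e+B(z,y)\le B(r(C),y)<\delta(r(C),y)\le\mathrm{lo}(C)+\delta(C,z)+B(z,y).$$
This proves the claim.

Now add up the traversed deadlines from last to first. Whenever the current tail is contingent, the claim lets us apply Lemma 4(ii) and move the tail to its root. We obtain the valid arc $(r(C_0),z,\mathrm{lo}(C_0)+w_{e_0})$. Its weight is a sum of lengths, so it is non-negative. By (4), it is therefore at least $M^+(r(C_0),z)$. Then (7) gives
$$M(r(C_0),y)\le\mathrm{lo}(C_0)+w_{e_0}+B(z,y)\le\mathrm{lo}(C_0)+B(C_0,y).$$
So $y$ does not depend on $C_0$.

*Sufficiency.* Assume conditions 1–3, and order $X$ so that each event comes after those it waits for. If $y$ depends on $C$, then $M(r(C),y)>0$, so $r(C)$ precedes $y$. Hence (5) defines all times recursively.

By condition 3, a term $T_C+B(C,y)$ that is at most $t$ comes from an event in the history of $y$ at time $t$. Two scenarios with equal histories at time $T_y$ therefore have the same terms of value at most $T_y$. So the strategy is dynamic.

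Fix a scenario. We prove two statements about each $x\in X$, by induction along the order:

(I) $T_y\le T_x+B(x,y)$ for all $y\in X$.

(II) Every wait with tail $x$ holds.

First note that if (I) holds for $r(C)$, then
$$T_y\le T_C+B(C,y)\quad\text{for all }y\in X.\tag{9}$$
If $y$ depends on $C$, this is part of (5). If not, the definition of $B$ gives $B(r(C),y)\le\mathrm{lo}(C)+B(C,y)$, and (I) applies.

Suppose $T_x=\Lambda(x)$. Maximizing (7) over $p$ gives $T_y\le\Lambda(y)\le\Lambda(x)+B(x,y)$, which is (I). For a wait $(x,v,b)$ we have $T_v\le\Lambda(r(v))+\mathrm{hi}(v)\le\Lambda(x)+b$, which is (II).

Otherwise $T_x=T_C+B(C,x)$ for some $C$ on which $x$ depends. Both statements hold for $r(C)$, so (9) is available. Together with (8) it gives (I).

For (II), take a wait $(x,v,b)$ and apply Lemma 6 to it with $u=C$. We need $T_v\le T_C+B(C,x)+b$.

- Under (A1), this follows from $T_v\le T_{r(v)}+\mathrm{hi}(v)$ and (9) for $r(v)$.
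- Under (A2), it follows from (II) for $r(C)$ and $T_{r(C)}+\mathrm{lo}(C)\le T_C$.
- Under (A3), it holds for all offsets.

This completes the induction, so all waits hold. A deadline $(x,y,a)$ with $x\in X$ has $B(x,y)\le a$ by condition 2, so it holds by (I). A deadline $(C,y,a)$ has $B(C,y)\le a$, so it holds by (9). By Lemma 5, the strategy is viable. ∎

**Example 2.** In Example 1, $M(A_2,Y)=3$ and $B(C_2,Y)=2$, so $Y$ does not depend on $C_2$. Next, $B(A_2,Y)=3$, $B(C_1,Y)=4$ and $M(A_1,Y)=13$, so $Y$ depends on $C_1$. The other conditions hold for every $d$. The network is thus DC exactly when $d<4$.

**Corollary 1.** Fix an STNU satisfying conditions 1 and 2. Among all placements and latencies allowed by Definition 2, the controllable ones are exactly those with $\delta(C,y)\le B(C,y)-1$ for every dependent pair. The single strategy (5) serves for all of them. It needs only a time-stamped broadcast of each contingent event. Among viable dynamic strategies with non-negative times, it minimizes the worst-case time of every event.

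*Proof.* Algorithm 1, $M$ and $B$ do not use $\delta$, and their values are integers. Strategy (5) satisfies $0\le T_y\le\Lambda(y)$. By (4), every viable dynamic strategy with non-negative times has $T^{\bar\omega}_y\ge\Lambda(y)$. For a contingent event $C$, add $\mathrm{hi}(C)$ to these bounds for its root. ∎

## 6 Related Works

The closest technical source is [11], which treats one planner and finitely many scenarios. We have taken from it the hyperconstraints, the reduction to HyTNs, and the rounding in Lemma 2. For one site, Hunsberger and Posenato [18] gave complete algorithms that combine conditions with contingent durations, one of them by reduction to CSTNs. The shifted roundings in Lemma 3 are those of digitization in timed systems [15]. Here they are recombined by a minimum, which the hyperconstraints permit.

The closest problem is the delay controllability of Bhargava, Muise, Vaquero and Williams [2]. It corresponds to putting all controllable events at one site and each contingent event at a site of its own. Lemma 4(ii) is the lower-case rule of STNU theory [19], with a threshold that now varies with the target event. Bit-Monnot and Morris [5] handle hidden and chained contingent events in polynomial time, again for one decision maker.

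Multi-agent STNUs were defined by Casanova, Pralet, Lesire and Vidal [9]. Their method, and that of Zhang and Williams [25], search for a temporal decoupling, a notion studied by Hunsberger for STNs [17]. In their model a contingent link may be the only channel between two agents. Such links violate (WD), and our results do not cover them.

Conditions like (WD) are known in decentralized linear control, as partial nestedness [16] and as delay inequalities for quadratic invariance [21]. There they lead to convex problems and linear controllers. Lemma 1 and rule (5) are min-plus counterparts of those facts.

In distributed computing, Ben-Zvi and Moses [1] and Gonczarowski and Moses [14] characterize timed coordination in terms of knowledge and causality. Checking two private copies of a configuration against each other, as in Theorem 2, goes back to multi-player games with private information [20]. Value iteration for the games behind Theorem 1 is due to Brim et al. [13], and those games go back to Ehrenfeucht and Mycielski [22].

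## 7 Conclusion

When no uncertain process outruns the messages, the dynamic strategies of a team are described by hyperconstraints. As a result, distributed dynamic controllability is decidable in dense time and EXPTIME-complete. For STNUs it takes cubic time, and the tolerated latencies are given by one matrix of bounds.

We have not determined the exact complexity of distributed CSTNs with two sites, nor that of networks with chained durations and no propositions. Theorem 3 places both in EXPTIME.
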